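\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,slashed}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bS}{\mathbf S}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\bchi}{\boldsymbol\chi}
\newcommand{\sH}{\mathscr H}
\newcommand{\sD}{\mathscr D}
\newcommand{\sF}{\mathscr F}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fs}{\mathfrak s}
\newcommand{\bx}{\mathbf x}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

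\begin{document}

\title{\Large\textsc{Poincar\'e covariant multi-time dynamics\\ of an interacting Dirac sea in $3+1$ dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multi-time theory of Dirac, Fock, and Podolsky was designed to describe interacting electrons in a manifestly relativistic way. Its rigorous treatment by Deckert and Nickel smears the field with a form factor. This destroys Lorentz invariance and excludes some space-like configurations, and the negative-energy states are left unfilled. We construct an interacting model in $3+1$ dimensions that has none of these defects. A second-quantized Dirac field and a Klein-Gordon field are coupled, with arbitrary strength, through auxiliary higher-derivative fields that come from a local, Lorentz invariant Lagrangian. The construction is non-perturbative and global in space and time. It takes place on a separable Hilbert space with positive scalar product and includes pair creation and the back-reaction of the Dirac sea. We prove exact Poincar\'e covariance, locality at all space-like separations, the field equations, and the multi-time equations on all space-like configurations. We also show that data in an arbitrarily thin time slab determine the evolution, and that the model interacts for every non-zero coupling. The price is that the auxiliary fields have a finite length scale and indefinite energy, and that the coupling saturates at large amplitudes.
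\end{abstract}

\section{Introduction}

\subsection{The need for a covariant model}

A wave function that transforms properly under boosts needs one time variable, and hence one evolution equation, for every particle. Dirac, Fock, and Podolsky \cite{DFP} found a way to make such equations interact. With a scalar field in place of the electromagnetic one, their system reads
\begin{equation}\label{eq:DFP}
\big(i\gamma_j^\mu\partial_{j,\mu}-m-\varphi(x_j)\big)\Psi_N(x_1,\dots,x_N)=0,\qquad j=1,\dots,N,
\end{equation}
where $\varphi$ is a quantum field. The equations are compatible on space-like configurations because $\varphi$ commutes with itself there \cite{Bloch}, while ordinary interaction potentials lead to inconsistencies \cite{PT,DN16}. Tomonaga's formulation of quantum field theory \cite{Tomonaga} grew out of this idea.

It has been difficult to turn \eqref{eq:DFP} into mathematics without losing the covariance for which it was invented. Deckert and Nickel \cite{DN} proved well-posedness for a system of this type after smearing the field over a ball of diameter $\delta$. Lill, Nickel, and Tumulka \cite{LNT} did the same for a model with particle creation. In both works Lorentz invariance is broken, particles with different times must keep an additional distance of order $\delta$, and there is no Dirac sea. Covariant multi-time models with conserved probability exist in one space dimension \cite{Lienert,LN}. In three space dimensions there are covariant integral equations \cite{LNoeth}, but no unitary evolution is known for them. The Dirac sea, in turn, is well understood in a prescribed external field \cite{Ruijsenaars,LM,DM}.

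A related question arises in algebraic quantum field theory. Buchholz and Fredenhagen attach a covariant net of abstract $C^*$-algebras to a given Lagrangian \cite{BF20}; see \cite{BDFR} for Fermi fields. The difficulty is then to represent the net so that the fields exist as operators. This has been done for quadratic perturbations \cite{BF21}, and a concrete net is known for the sine-Gordon model in two dimensions \cite{BFR}.

The usual regularizations do not close the gap. A form factor or a lattice breaks Lorentz invariance. The Pauli-Villars method \cite{PV} preserves it, but in its standard form it is perturbative and needs an indefinite scalar product. Here we construct a regularized Yukawa theory in $3+1$ dimensions in which Poincar\'e covariance, locality, and unitarity all hold exactly, with a filled Dirac sea that acts back on the fields. We know of no earlier non-perturbative construction with these properties.

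Subsection~\ref{sec:informal} describes the model informally. Section~\ref{sec:results} defines it and states the results on existence, uniqueness, and interaction, Theorems~\ref{thm:ex}, \ref{thm:un}, and \ref{thm:int}. Section~\ref{sec:proofs} contains the proofs.

\subsection{The model}\label{sec:informal}

The matter fields are a Dirac field $\psi$ of mass $m>0$ and a real scalar field $\Phi$ of mass $\mu\ge0$. The form factor is replaced by two real mediating fields $\varphi=(\varphi_1,\varphi_2)$ and $\chi=(\chi_1,\chi_2)$. With a mass scale $\kappa>0$ and a large integer $n$, we put $L=(1+\kappa^{-2}\square)^n$ and
\begin{equation}\label{eq:Lag}
\mathcal L=\bar\psi(i\slashed\partial-m-\varphi_1)\psi+\tfrac12\partial_\nu\Phi\,\partial^\nu\Phi-\tfrac12\mu^2\Phi^2-\varphi_2\Phi-\chi\cdot L\varphi-W(\chi).
\end{equation}
Writing $J=(\bar\psi\psi,\Phi)$, the field equations are
\begin{equation}\label{eq:formal}
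(i\slashed\partial-m-\varphi_1)\psi=0,\qquad(\square+\mu^2)\Phi=-\varphi_2,\qquad L\chi=-J,\qquad L\varphi=-\nabla W(\chi).
\end{equation}
We call $W:\R^2\to\R$ \emph{admissible} if, for some complex measure $\nu$,
\begin{equation}\label{eq:W}
W(\xi)=\int e^{is\cdot\xi}\,\nu(ds),\qquad\int(1+|s|)\,|\nu|(ds)<\infty .
\end{equation}
If $L$ is formally replaced by $1$, then $\chi=-J$ and the interaction becomes $-W(-J)$. Thus $W(\xi)=g\xi_0^2\sin(\xi_1/\xi_0)\sin(\xi_2/\xi_0)$ describes the Yukawa coupling $-g\Phi\bar\psi\psi$ at frequencies below $\kappa$ and amplitudes below $\xi_0$. Every real $W\in C_c^\infty(\R^2)$ is admissible, so on a prescribed bounded range of amplitudes $W$ can be any polynomial. This includes $\Phi^4$ and $(\bar\psi\psi)^2$ terms.

The mechanism is as follows. The retarded Green's function $G$ of $L$ is Lorentz invariant and has many continuous derivatives, so it can serve as a form factor. The smeared current $G*J$ alone does not commute with itself at space-like distances. The field $\chi=\chi_{\rm in}-G*J$ does, because $\chi_{\rm in}$ shifts the field $\varphi$ to which $J$ responds, and this cancels the commutator. So $\chi$ is a local quantum field that is defined at points. A bounded function of it is an interaction density whose Dyson series converges.

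The limits of the result should be stated clearly. We do not remove the scale $\kappa$, we need $W$ to be bounded, and we do not treat gauge fields. The mediating fields have indefinite energy, and we construct no vacuum. The last point is inherent in the method, since a covariant field that is defined at points acts trivially on a unique invariant vacuum \cite{Wightman}. In particular, we do not obtain a Wightman theory.

\paragraph{Mathematical challenges.} Three problems have to be solved.
\begin{enumerate}
\item The one-particle dynamics fixes the scattering operator of the Dirac sea only up to a phase. We shall superpose different external fields, so this phase is observable: it is the vacuum polarization. It must be causal, covariant, and continuous at the same time.
\item The mediating fields need a representation in which $\varphi$ is a differentiable function, although no Poincar\'e invariant state is available.
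\item The interaction acts on all of space-time, and the interacting fields can be compared with the free ones only locally.
\end{enumerate}

We borrow several ideas. Higher-derivative fields go back to \cite{Podolsky,PV,PU}. The coupling of a classical variable and its conjugate to a quantum system is due to Sudarshan \cite{Sudarshan}, and an auxiliary mediating field appears in Bedingham's relativistic collapse model \cite{Bedingham}. Trigonometric interactions were used in \cite{AHK,BFR}. Local scattering operators are due to Bogoliubov \cite{BS}. The removal of the space-time cut-off follows \cite{BF00}, and the proof of Theorem~\ref{thm:un} adapts an argument from perturbation theory \cite{CF}. The causal phase has been studied in \cite{Scharf,LM,BF21}, and our treatment of it is guided by the principle of perturbative agreement \cite{HW,Zahn}. It is only a tool here, and we prove the version we need.

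\section{Definition of the model and main results}\label{sec:results}

Let $\M=\R^4$ be Minkowski space with signature $(+,-,-,-)$, and let $\mathcal P$ be the universal cover of the proper orthochronous Poincar\'e group. It acts on scalar functions by $(\Lambda v)(x)=v(\Lambda^{-1}x)$, and in the usual way on measures and spinor fields. The causal future and past of a set $K$ are $J^\pm(K)$. We write $K\succ K'$ if $K\cap J^-(K')=\emptyset$, and use the same symbol for objects supported in these sets. The Banach space of $C^r$ functions supported in a compact set $K$ is $C^r_K$. Integration of a function against a function or measure is denoted by $\langle\cdot,\cdot\rangle$.

\paragraph{Matter in an external field.} Let $H_0=-i\boldsymbol\alpha\cdot\nabla+\beta m$ on $L^2(\R^3,\C^4)$, and let $P$ be its negative spectral projection. On the electron-positron Fock space $\sF_D$ we have operators $a(\eta)$, antilinear in $\eta$, with $\{a(\eta),a(\eta')\}=0$ and $\{a(\eta),a(\eta')^*\}=\langle\eta,\eta'\rangle$. The vacuum is the filled sea, $\langle\Omega,a(\eta')^*a(\eta)\Omega\rangle=\langle\eta,P\eta'\rangle$. An operator is \emph{even} if it commutes with the parity of the particle number.

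For a real, compactly supported potential $v$, let $U_v(t,t')$ be the propagator of $H_0+\beta v(t)$. Put $U_v(t)=U_v(t,t')e^{-iH_0t'}$ with $t'$ before the support of $v$, and $\fs_v=e^{iH_0t}U_v(t)$ with $t$ after it. The Dirac field in this potential is
\begin{equation}
\psi_v(t,\eta)=a\big(U_v(t)^*\eta\big),\qquad\psi_v(f)=\int\bar f\psi_v\,dx=\int\psi_v\big(t,\beta f(t,\cdot)\big)\,dt .
\end{equation}
Here $f\in C_c^\infty(\M,\C^4)$. We also admit the \emph{sharp-time} test spinors $f=\delta(x^0-t)\beta\eta$, with $\eta\in L^2$ of compact support, for which $\psi_v(f)=\psi_v(t,\eta)$.

Let $\Phi_0$ be the free Klein-Gordon field on its Fock space $\sF_B$, and let $G_\mu$ be the retarded Green's operator of $\square+\mu^2$. The standard representation of $\mathcal P$ on $\sF_D\otimes\sF_B$ is called $R_1$. In Lemma~\ref{lem:S} we construct an integer $r\ge5$ and unitaries
\begin{equation}\label{eq:Sv}
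S[v]=S_D[v_1]\otimes e^{-i\Phi_0(v_2)+\frac i2\langle v_2,G_\mu v_2\rangle},\qquad v\in C^r_c(\M,\R^2),
\end{equation}
with the following properties.
\begin{enumerate}
\item[(S1)] $S_D[v]$ is even, and $S_D[v]^*a(\eta)S_D[v]=a(\fs_v^*\eta)$.
\item[(S2)] $S[0]=1$, $S$ is strongly continuous on each $C^r_K$, and $R_1(\Lambda)S[v]R_1(\Lambda)^*=S[\Lambda v]$.
\item[(S3)] $S[v]^{-1}S[v+w]$ is unchanged if $v$ is replaced by $v+v'$ with $v'\succ w$.
\end{enumerate}
The choice of $S_D$ is the renormalization of $\bar\psi\psi$. Any choice satisfying (S1)--(S3) will do.

\paragraph{Mediating fields.} From now on $n\ge r+11$. Let $G$ be the retarded fundamental solution of $L$, let $G^A(x)=G(-x)$, and let $\Delta=G-G^A$. For a compactly supported finite $\R^2$-valued measure $k$ we write $Gk$ for $G*k$, and similarly $G^Ak$ and $\Delta k$. In Lemma~\ref{lem:M} we construct a $\sigma$-finite standard measure space $\cZ$ and a measurable family $\phi=(\phi_z)_{z\in\cZ}$ of $\R^2$-valued $C^r$ solutions of $L\phi_z=0$. We also construct unitaries $\tau(k)$ and a unitary representation $R_0$ of $\mathcal P$ on $L^2(\cZ)$. Regarding $\phi(x)$ as a multiplication operator, we have:
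\begin{enumerate}
\item[(M1)] $\tau(k)\tau(k')=\tau(k+k')$, $\tau(k)=1$ if $\Delta k=0$, and $\tau(k)^*\phi\,\tau(k)=\phi+\Delta k$.
\item[(M2)] If $k_j\to k$ weakly, with supports in a fixed compact set, then $\tau(k_j)\to\tau(k)$ strongly.
\item[(M3)] $R_0(\Lambda)\phi R_0(\Lambda)^*=\Lambda^{-1}\phi$ and $R_0(\Lambda)\tau(k)R_0(\Lambda)^*=\tau(\Lambda k)$.
\end{enumerate}
Thus $\phi$ is the free field $\varphi$, and $\tau(k)$ is the exponential $e^{i\langle k,\chi\rangle}$ of the free field $\chi$. The Hilbert space of the model is
\begin{equation}
\sH=L^2(\cZ,\sF_D\otimes\sF_B),
\end{equation}
and it carries the representation $R=R_0\otimes R_1$.

\paragraph{Scattering operators.} A \emph{source} is a tuple $F=(c,u,k,h,\lambda)$ with compact support. Here $c\in C_c^\infty(\M,\R)$ and $u\in C_c^r(\M,\R^2)$, the entries $k$ and $h$ are finite $\R^2$-valued measures, and $\lambda$ is a bounded real Borel function. The source stands for the term
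\[
-\int\big((c\varphi+u)\cdot J+\lambda W(\chi)\big)\,dx+\langle k,\chi\rangle-\langle h,\varphi\rangle
\]
added to the action of the decoupled fields. It is \emph{localized} in a set $K$ if $K$ contains the supports of $c,u,k,h$ and $\lambda=0$ outside $K$. We write, for example, $[k=s\delta_y]$ or $[\lambda]$ for sources with a single non-zero entry. The interaction in \eqref{eq:Lag}, switched on by $c$, is $I_c=(c,0,0,0,c)$.

For $\lambda=0$ we define operators on $\sH$ by
\begin{equation}\label{eq:S0}
\cS(F)=\tau(k)\,e^{-i\langle h,\phi+Gk\rangle}S[V],\qquad\cS(F;f)=\cS(F)\,\psi_{V_1}(f),\qquad V=c\,(\phi+Gk)+u ,
\end{equation}
where $S[V]$ and $\psi_{V_1}(f)$ act in each fibre over $\cZ$. For general $\lambda$ we set
\begin{equation}\label{eq:Sfull}
\cS(F)=\sum_{j=0}^\infty\frac{(-i)^j}{j!}\int\cS\Big(c,\,u,\,k+\sum_{l=1}^js_l\delta_{y_l},\,h,\,0\Big)\prod_{l=1}^j\lambda(y_l)\,dy_l\,\nu(ds_l),
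\end{equation}
and we define $\cS(F;f)$ by the same formula with $f$ inserted. The integrands are bounded and strongly continuous by (S2) and (M2), so the series converge in norm.

\paragraph{Solution sense.} The interacting fields are obtained from $\cS(I_c)^{-1}\cS(I_c+F)$ as $c\to1$. The following definition lists what we require of them. Equations that involve the singular field $J$ are stated in exponentiated form, as in \cite{BF20}. For this one reads $\bS([u])$ as the time-ordered exponential of $-i\int u\cdot J\,dx$.

\begin{definition}[Solution sense]\label{def:sol}
A \emph{solution} is a family of even unitaries $\bS(F)$ and odd bounded operators $\bS(F;f)$ on $\sH$ with the properties below. For a bounded open set $D$, let $\fA(D)$ be the von Neumann algebra generated by those operators for which $F$ and $f$ are localized in a compact subset of $D$.
\begin{enumerate}
\item[i)] Fields. The Dirac field $\bpsi(f)=\bS(0;f)$ equals $\int\bpsi(t,\beta f(t,\cdot))\,dt$, where $\bpsi(t,\eta)$ is strongly continuous in $t$ and obeys the canonical anticommutation relations at each $t$. At every point $x$ there are pairs of commuting self-adjoint operators $\bchi(x)$ and $\bphi(x)$ with
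\[
\bS([k=s\delta_x])=e^{is\cdot\bchi(x)},\qquad\bS([h=s\delta_x])=e^{-is\cdot\bphi(x)} .
\]
For $\Psi$ in a dense subspace $\sD$, the map $x\mapsto\bphi(x)\Psi$ is defined everywhere and of class $C^5$.
\item[ii)] Causality. If $F_1$ and $F_3$ are localized in compact sets $K_1\succ K_3$, then
\[
\bS(F_1+F_2+F_3)=\bS(F_1+F_2)\,\bS(F_2)^{-1}\,\bS(F_2+F_3).
\]
If $D$ and $D'$ are space-like separated, then odd elements of $\fA(D)$ and $\fA(D')$ anticommute, and even elements of either algebra commute with the other algebra.
\item[iii)] Covariance. The group $\mathcal P$ acts on the norm closure of $\bigcup_D\fA(D)$ by automorphisms with $\alpha_\Lambda\bS(F)=\bS(\Lambda F)$ and, for smooth $f$, $\alpha_\Lambda\bS(F;f)=\bS(\Lambda F;\Lambda f)$. On each $\fA(D)$, the map $\alpha_\Lambda$ is conjugation by a unitary.
\item[iv)] Field equations. For all $\Psi'\in\sD$ and $\Psi\in\sH$, all smooth $f$, and all real test functions $p=(p_1,p_2)$,
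\begin{align}
\big\langle\Psi',\bpsi\big((i\slashed\partial-m)f\big)\Psi\big\rangle&=\int\big\langle\bphi_1(x)\Psi',\bar f(x)\bpsi(x)\Psi\big\rangle\,dx,\label{eq:Dirac}\\
\bS\big([u=(0,(\square+\mu^2)p_2)]\big)&=e^{\frac i2\langle p_2,(\square+\mu^2)p_2\rangle}\,\bS\big([h=(0,-p_2)]\big),\label{eq:KG}\\
\bS([k=Lp])&=\bS([u=p]),\label{eq:chi}\\
L\bphi(x)\Psi'&=-\nabla W(\bchi(x))\Psi'\quad\text{as distributions in }x.\label{eq:phi}
\end{align}
\end{enumerate}
\end{definition}

These are the four equations \eqref{eq:formal}. The right side of \eqref{eq:Dirac} is the ordinary product of a distribution with a differentiable function. Explicitly, take $\zeta\in C_c^\infty$ equal to one on $\supp f$ and write $\zeta(x)\bphi_1(x)\Psi'=\int e^{ipx}\,\Xi(p)\,dp$. Then $\|\Xi\|$ is integrable, and the right side is
\begin{equation}\label{eq:product}
\int\big\langle\Xi(p),\bpsi(e^{ipx}f)\Psi\big\rangle\,dp .
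\end{equation}

\begin{theorem}[Existence]\label{thm:ex}
Let $m,\kappa>0$, $\mu\ge0$, $n\ge r+11$, and let $W$ be admissible. Then all $\cS(F)$ are unitary, and there is a solution in the sense of Definition~\ref{def:sol} with the following property. For every double cone $D$ and every $c$ equal to one near $\overline D$ there is a unitary $Y$ such that
\begin{equation}\label{eq:local}
\bS(F)=Y\cS(I_c)^{-1}\cS(I_c+F)Y^*,\qquad\bS(F;f)=Y\cS(I_c)^{-1}\cS(I_c+F;f)Y^*
\end{equation}
for all $F$ and $f$ localized in $D$. Moreover, for every $N$ and every $\Psi\in\sH$, the $\sH$-valued multi-time wave function
\begin{equation}
\Psi_N(x_1,\dots,x_N)=\bpsi(x_1)\cdots\bpsi(x_N)\Psi
\end{equation}
is antisymmetric on the set of all space-like configurations and solves \eqref{eq:DFP} there, with $\varphi=\bphi_1$.
\end{theorem}

Equation \eqref{eq:DFP} is meant in the weak sense of \eqref{eq:Dirac}, tested with products of test spinors whose supports are mutually space-like. The value of $\Psi_N$ is the state of the fields and of the remaining sea when electrons are removed at $x_1,\dots,x_N$. No additional distance between these points is required.

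The second result says that this solution is a deterministic evolution.

\begin{theorem}[Uniqueness]\label{thm:un}
Let $\mathcal N$ be the open slab between two parallel space-like hyperplanes. For every bounded open $D$ there is a bounded open $D'\subset\mathcal N$ with $\fA(D)\subset\fA(D')$. Hence two density matrices that agree on the algebras $\fA(D')$ with $D'\subset\mathcal N$ agree on all $\fA(D)$.
\end{theorem}

A canonical Dirac field in a prescribed potential, even a random one, satisfies $\{\psi(f),\psi(f')\}=0$ for all $f,f'$. The third result shows that this fails in our model, because one electron changes the field seen by another. It also shows that the electrons couple to $\Phi$.

\begin{theorem}[Interaction]\label{thm:int}
\leavevmode
\begin{enumerate}
\item[(a)] If $\partial_1W\not\equiv0$, then $\{\bpsi(f),\bpsi(f')\}\ne0$ for some $f,f'$.
\item[(b)] If $\partial_1\partial_2W\neq0$ as a distribution, then $[\bS([u]),\bpsi(f)]\ne0$ for some $f$ and some $u=(0,u_2)$.
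\end{enumerate}
\end{theorem}

Both parts apply to the Yukawa example for every $g\neq0$.

The proofs are arranged as follows. After an outline in Subsection~\ref{sec:strategy}, we establish (S1)--(S3) in Subsection~\ref{sec:matter} and (M1)--(M3) in Subsection~\ref{sec:med}. Subsections~\ref{sec:constr}, \ref{sec:uniq}, and \ref{sec:inter} prove the three theorems.

\section{Proofs}\label{sec:proofs}

\subsection{Strategy of proof for existence of solutions}\label{sec:strategy}

For $W=0$ the model can be solved. The field $\varphi$ is then a classical free wave, the matter fields evolve in it, and $\chi$ records their current. Inserting $e^{is\cdot\chi(y)}$ adds the retarded wave $sG(\cdot-y)$ to $\varphi$, which is what \eqref{eq:S0} expresses. By \eqref{eq:W}, the interaction $W(\chi)$ is a superposition of such insertions. So the full scattering operator \eqref{eq:Sfull} is a superposition of external-field scattering operators, each of norm one. No estimate on the number of pairs created in a strong field is needed.

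Covariance is evident from this formula. Causality holds term by term, and it survives the summation because the weights form an exponential series. Unitarity follows by recognizing \eqref{eq:Sfull} as a Dyson series with a bounded self-adjoint generator. Finally, causality shows that a change of $c$ outside a double cone changes the operators inside it only by a common unitary conjugation.

\subsection{Dynamics of the matter fields in an external field}\label{sec:matter}

In the next two lemmas $v$ is real-valued. Let $\Gamma_v(x,y)$ be the distribution kernel of $U_v(x^0)PU_v(y^0)^*\beta$. Formally, $\tr\Gamma_v(x,x)$ is the expectation of $\bar\psi\psi$ in the sea. We first isolate its singularity by a Hadamard expansion.

\begin{lemma}\label{lem:Had}
There are an integer $r\ge5$ and matrix-valued distributions $\Gamma_v^\loc$, $v\in C_c^r$, with the following properties.
\begin{enumerate}
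\item[(a)] The map $v\mapsto\Gamma_v^\loc$ is Poincar\'e covariant, and $\Gamma_0^\loc=\Gamma_0$. Near $(x,y)$, the distribution $\Gamma_v^\loc$ depends only on $v$ near the segment $[x,y]$.
\item[(b)] $\Gamma_v-\Gamma_v^\loc$ is a $C^4$ function. For compact $K\subset\M$ and $K'\subset\M^2$ it defines a smooth map $C^r_K\to C^4(K')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\slashed D_v^\pm=\pm i\slashed\partial-m-v$. Then $\slashed D_v^+\slashed D_v^-=\square+m^2+Q$ with $Q=2mv+v^2-i(\slashed\partial v)$. On matrix-valued functions of $(x,y)$ define, with $z=x-y$,
\[
B_xC=\square_xC+Q(x)C,\qquad B_yC=\square_yC+CQ(y),\qquad E_x=z\cdot\partial_x,\qquad E_y=-z\cdot\partial_y .
\]
With $\omega=\sqrt{\mathbf p^2+m^2}$, let
\[
T_l(z)=\Big(-\frac{\partial}{\partial m^2}\Big)^l\int\frac{e^{i\omega z^0+i\mathbf p\cdot\mathbf z}}{(2\pi)^3\,2\omega}\,d^3p .
\]
We have $\Gamma_0=\slashed D_0^-T_0$. Each derivative in $m^2$ gains a factor $\omega^{-1}$, so $T_l\in C^{l-3}$ for $l\ge3$. Up to a fixed constant, $T_l$ is the Fourier transform of $\delta^{(l)}(p^2-m^2)\theta(p^0)$. Hence it is Lorentz invariant, and for $l\ge1$
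\begin{equation}\label{eq:T}
(\square+m^2)T_l=l\,T_{l-1},\qquad\partial_\nu T_l=\tfrac12z_\nu T_{l-1}.
\end{equation}

Set $C_{-1}=0$, $C_0=1$, and
\[
C_l(x,y)=-\int_0^1\sigma^{l-1}(B_xC_{l-1})(y+\sigma z,y)\,d\sigma,
\]
so that $(l+E_x)C_l=-B_xC_{l-1}$. We claim that the mirrored expression $\rho_l=(l+E_y)C_l+B_yC_{l-1}$ vanishes as well; this is a simple case of the symmetry of Hadamard coefficients \cite{Moretti}. The relations
\[
[E_x,E_y]=E_y-E_x,\qquad[B_x,E_y]=[B_y,E_x]=-2\,\partial_x\cdot\partial_y,\qquad[B_x,B_y]=0
\]
give $(l-1+E_x)(l+E_y)=(l-1+E_y)(l+E_x)$, and then
\[
(l-1+E_x)\rho_l=-B_x(l-1+E_y)C_{l-1}+B_y(l-1+E_x)C_{l-1}=-B_x\rho_{l-1}.
\]
Now $\rho_0=0$. So $\rho_1$ is constant along rays from $y$, and $\rho_1(y,y)=-Q(y)+Q(y)=0$. For $l\ge2$ the operator $l-1+E_x$ is injective on $C^1$ functions. The claim follows by induction.

Let $\Theta^\loc=\sum_{l\le q}C_lT_l$, with $q$ to be chosen and $r\ge 3q$. By \eqref{eq:T} the sums telescope:
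\begin{equation}\label{eq:param}
(B_x+m^2)\Theta^\loc=(B_xC_q)T_q,\qquad(B_y+m^2)\Theta^\loc=(B_yC_q)T_q .
\end{equation}
Put $\Gamma_v^\loc=\slashed D_v^-\Theta^\loc$, with the operator acting on $x$. Then (a) holds.

Let $\Theta$ be the solution of the two homogeneous equations in \eqref{eq:param} that equals $T_0$ when $x^0$ and $y^0$ are both early. Then $\Gamma_v=\slashed D_v^-\Theta$. Indeed, both sides are annihilated by $\slashed D_v^+$ in $x$ and by $B_y+m^2$, and they agree at early times. The difference $\Theta-\Theta^\loc$ vanishes when both times are early. By \eqref{eq:param} it is therefore obtained by solving two inhomogeneous wave equations, first in $x$ for early $y$, and then in $y$. The inhomogeneities are continuous polynomials in $v\in C^r_K$ with values in $C^{q-3}$. Energy estimates in local Sobolev spaces, with the other variable as a parameter, lose a number of derivatives that is independent of $q$. The Duhamel series in $Q$ converges for every $Q$ and shows that the solutions depend smoothly on $v$. Taking $q$ large gives (b).
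\end{proof}

\begin{lemma}\label{lem:trace}
The map $v\mapsto[\fs_v,P]$ is smooth from $C^r_K$ to the trace class.
\end{lemma}

\begin{proof}
Fix a time $t$ later than $K$ and put $\tilde\fs=e^{-iH_0t}\fs_ve^{iH_0t}$. By the Dyson series, $\tilde\fs$ is smooth in $v$ in operator norm. It therefore suffices to treat $Z=\tilde\fs P\tilde\fs^*-P$. The kernel of $Z$ is $(\Gamma_v-\Gamma_0)\beta$ at $x^0=y^0=t$, and there $\Gamma_v^\loc=\Gamma_0$. So for $\zeta\in C_c^\infty(\R^3)$ the operator $\zeta Z\zeta$ has a compactly supported $C^4$ kernel that depends smoothly on $v$. It is thus smooth in trace norm.

By finite propagation speed there is a ball such that $\tilde\fs-1$ and its adjoint map into functions supported in it, for all $v\in C^r_K$. Choose $\zeta'\in C_c^\infty$ equal to one on this ball, and $\zeta$ equal to one near $\supp\zeta'$. Then
\[
(1-\zeta)Z=(1-\zeta)P\zeta'(\tilde\fs^*-1).
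\]
Since $m>0$, the operator $(1-\zeta)P\zeta'$ has a Schwartz kernel and is of trace class. Together with the adjoint identity this covers the rest of $Z$.
\end{proof}

We use the following facts on Fock representations \cite{PS,CR,Neeb}. The unitaries $\fs$ for which $[\fs,P]$ is Hilbert-Schmidt form a Banach-Lie group. The unitaries on $\sF_D$ that implement elements of its identity component are even. They form a Banach-Lie group $\widehat U$, a central extension by $U(1)$, which acts strongly continuously on $\sF_D$. Its Lie algebra consists of the elements $-i(\hat b+\theta)$. Here $\theta\in\R$, the operator $b$ is bounded and self-adjoint with $[b,P]$ Hilbert-Schmidt, and $\hat b$ is its normal-ordered second quantization. The bracket is given by
\begin{equation}\label{eq:Schwinger}
[\hat b,\hat b']=\widehat{[b,b']}+\Tr\big(Pb(1-P)b'P-Pb'(1-P)bP\big).
\end{equation}
We also use that a smooth Lie-algebra-valued one-form on a Banach space that satisfies the Maurer-Cartan equation is the logarithmic derivative of a unique smooth map into the Banach-Lie group with value $1$ at the origin \cite[Sec.~40]{KM}.

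\begin{lemma}\label{lem:S}
There are unitaries $S_D[v]$ such that \eqref{eq:Sv} satisfies \emph{(S1)--(S3)}.
\end{lemma}

\begin{proof}
For the bosonic factor, (S2) is clear. By the Weyl relations its relative scattering operator is its value at $w$ times $e^{i\langle w,G_\mu v\rangle}$, which gives (S3).

For the Dirac factor, the derivative in the direction $w$ is $\partial_w\fs_v=-i\fs_vb_v(w)$, where
\[
b_v(w)=\int U_v(t)^*\beta w(t)U_v(t)\,dt .
\]
The matrix elements of $b_v(w)$ are $\int w\,\bar\eta\eta'\,dx$, with $\eta,\eta'$ the solutions having the given incoming data. So $b$ is covariant. It is also \emph{retarded}, meaning that $b_{v+v'}(w)=b_v(w)$ if $v'\succ w$. By Lemma~\ref{lem:trace}, $[b_v(w),P]$ is of trace class and smooth in $v$.

We look for $S_D$ with
\begin{equation}\label{eq:MC}
S_D[v]^{-1}\partial_wS_D[v]=-i\big(\hat b_v(w)+\theta_v(w)\big),
\end{equation}
where $\theta$ is a real one-form. By \eqref{eq:Schwinger}, the Maurer-Cartan equation holds if and only if
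\[
d\theta_v(w,w'):=\partial_w\theta_v(w')-\partial_{w'}\theta_v(w)=\varpi_v(w,w'):=-i\Tr\big(b_v(w')[b_v(w),P]\big).
\]
The two-form $\varpi$ is closed, being the pull-back of the invariant form defined by a Lie algebra cocycle. As a first candidate take
\[
\theta^0_v(w)=\operatorname{Re}\int w(x)\tr\big(\Gamma_v-\Gamma_v^\loc\big)(x,x)\,dx .
\]
By Lemma~\ref{lem:Had} and finite propagation speed, it is smooth, covariant, and retarded. Let $E=d\theta^0-\varpi$. We claim that
\begin{equation}\label{eq:E}
E_v(w,w')=0\qquad\text{if }w'\succ w .
\end{equation}
First, $\partial_{w'}\theta^0_v(w)=0$ by retardation. Next, near the points $(x,x)$ with $x\in\supp w'$ we have $\partial_w\Gamma_v^\loc=0$. Since these $x$ lie outside $J^-(\supp w)$, the function $\partial_w\Gamma_v$ is there the kernel of $-iU_v(x^0)[b_v(w),P]U_v(y^0)^*\beta$. This operator is of trace class, and its kernel is continuous near those points. Integration over the diagonal gives $\partial_w\theta^0_v(w')=\varpi_v(w,w')$, which proves \eqref{eq:E}.

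Since $E$ is closed, the one-form
\[
\ell_v(w)=\int_0^1E_{\sigma v}(\sigma v,w)\,d\sigma
\]
satisfies $d\ell=E$. It is covariant, and we show that it is retarded. Let $v'\succ w$. Choose a compact neighbourhood $K$ of $\supp w$ with $v'\succ K$. Choose a smooth $\vartheta$ that is supported in $J^-(K)$ and equals one near $J^-(\supp w)$. By \eqref{eq:E}, the first argument $v+v'$ of $E$ in $\ell_{v+v'}(w)$ may be replaced by $\vartheta v$. Both arguments are then supported in $J^-(K)$. As $\theta^0$ and $b$ are retarded, the base point $\sigma(v+v')$ may now be replaced by $\sigma v$. Hence $\ell_{v+v'}(w)=\ell_v(w)$.

So $\theta=\theta^0-\ell$ is covariant and retarded, and $d\theta=\varpi$. Let $S_D$ be the solution of \eqref{eq:MC} with $S_D[0]=1$ on each $C^r_K$. These solutions are compatible by uniqueness, and $S_D[v]$ lies over $\fs_v$, which is (S1). Uniqueness and covariance of the right side of \eqref{eq:MC} give (S2). Finally, $\sigma\mapsto S_D[v]^{-1}S_D[v+\sigma w]$ solves a differential equation whose coefficient $\hat b_{v+\sigma w}(w)+\theta_{v+\sigma w}(w)$ is unaffected by adding $v'\succ w$ to $v$. This is (S3).
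\end{proof}

\subsection{Representation of the mediating fields}\label{sec:med}

\begin{lemma}\label{lem:M}
If $n\ge r+11$, then $G\in C^{r+6}$, and there are $\cZ,\phi,\tau,R_0$ satisfying \emph{(M1)--(M3)}.
\end{lemma}

\begin{proof}
For $\omega\ge0$ we have $|(p_0+i)^2-\omega^2|\ge(1+(|p_0|+\omega)^2)^{1/2}$. So the Fourier transform of $e^{-x^0}G$ is $O((1+|p|)^{-n})$, and $e^{-x^0}G$ has bounded continuous derivatives up to order $n-5\ge r+6$. Being a convolution power of a retarded Klein-Gordon function, $G$ is Lorentz invariant and supported in $J^+(0)$.

Let $\mathcal X$ be the Fr\'echet space of $\R^2$-valued $C^r$ solutions of $L\phi=0$. Let $\mathcal E\subset\mathcal X$ be the real Hilbert space of solutions with
\[
\sum_{|\alpha|\le r+6}\int|\partial^\alpha\phi(x)|^2e^{-|x|^2}dx<\infty ,
\]
where $|x|$ is the Euclidean norm. The map $y\mapsto s\Delta(\cdot-y)$ is continuous into $\mathcal E$. Hence $\Delta k\in\mathcal E$, and weak convergence of $k$ on a compact set implies norm convergence of $\Delta k$.

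Let $(e_j)$ be an orthonormal basis of $\mathcal E$. By the Sobolev embedding and Bessel's inequality, $\sum_j|\partial^\alpha e_j(x)|^2$ is locally bounded for $|\alpha|\le r+3$. So the series $\sum_j\xi_je_j$ with independent standard Gaussian coefficients converges almost surely in $H^{r+3}_\loc\subset C^r$. Its law $\mathfrak m$ is a Gaussian measure on $\mathcal X$ with Cameron-Martin space $\mathcal E$. By the Cameron-Martin theorem \cite[Sec.~2.4]{Bogachev}, $\mathfrak m$ is quasi-invariant under translations by $e\in\mathcal E$. These translations, multiplied by the square root of the Radon-Nikodym derivative, form a strongly continuous unitary representation $\tau_0$ of $\mathcal E$ with $\tau_0(e)^*\phi\,\tau_0(e)=\phi+e$.

Put $\cZ=\mathcal P\times\mathcal X$, with the product of a left Haar measure and $\mathfrak m$, and set $\phi_{(\Lambda,\phi')}=\Lambda\phi'$. Let $\tau(k)$ act over $\Lambda$ as $\tau_0(\Delta\Lambda^{-1}k)$, and let $R_0$ be left translation on $\mathcal P$. Since $\Delta$ commutes with $\mathcal P$, properties (M1) and (M3) follow by substitution. Property (M2) follows by dominated convergence.
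\end{proof}

The variable $\Lambda$ in $\cZ$ only serves to make the representation symmetric. It does not appear in the field equations.

\subsection{Construction of the multi-time evolution}\label{sec:constr}

Write $\cS_F(F')=\cS(F)^{-1}\cS(F+F')$. A \emph{local operator} $O$ is a family, indexed by the background source $F$, of one of the two forms
\[
O_F=\cS_F(F'),\qquad O_F=\cS(F)^{-1}\cS(F+F';f).
\]
It is localized in a set if $F'$ and $f$ are. We abbreviate $\psi_F(f)=\cS(F)^{-1}\cS(F;f)$. The inverses exist by part (a) of the next lemma.

\begin{lemma}\label{lem:causal}
\leavevmode
\begin{enumerate}
\item[(a)] Let $F_0$ be a source with $\lambda=0$. Then $X(y,s):=\cS_{F_0}([k=s\delta_y])$ is strongly continuous and has the form $e^{is\cdot\chi_{F_0}(y)}$. Moreover,
\begin{equation}\label{eq:Dyson}
\cS(F_0+[\lambda])=\cS(F_0)\;\mathrm T\exp\Big(-i\int\lambda(y)\,W(\chi_{F_0}(y))\,dy\Big).
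\end{equation}
In particular, every $\cS(F)$ is unitary.
\item[(b)] Let $M^-$ be a Borel set with $J^-(M^-)=M^-$, let $M^+$ be its complement, and let $F^\pm$ be localized in $M^\pm$. Then for every $F$,
\begin{align}
O_{F+F^+}&=O_F&&\text{if $O$ is localized in }M^-,\label{eq:ret}\\
O_{F+F^-}&=\cS_F(F^-)^{-1}\,O_F\,\cS_F(F^-)&&\text{if $O$ is localized in }M^+.\label{eq:adv}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1.} Suppose that all $\lambda$-entries vanish, and let $F_0=(c,u,k,h,0)$. By \eqref{eq:S0} and (M1),
\[
\cS_{F_0}(F^-)=\tau(k^-)\,e^{-i\langle h,G^Ak^-\rangle-i\langle h^-,\phi+Gk+Gk^-\rangle}\,S[v]^{-1}S[v+w],
\]
where
\[
v=c\,(\phi+Gk+\Delta k^-)+u,\qquad w=c\,G^Ak^-+c^-(\phi+Gk+Gk^-)+u^- .
\]
The functions $G^Ak^-$ and $w$ are supported in $M^-$, and $Gk^+$ is supported in $M^+$. So adding $F^+$ to $F_0$ changes neither the phase nor $w$, and it changes $v$ only in $M^+$. By (S3),
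\begin{equation}\label{eq:fact}
\cS(F_0+F^++F^-)=\cS(F_0+F^+)\,\cS(F_0)^{-1}\,\cS(F_0+F^-).
\end{equation}
If $\supp f\subset M^\pm$, then \eqref{eq:fact} remains true with $f$ inserted on the left and in the factor containing $F^\pm$. For $M^-$ the reason is that $\psi_v(f)$ depends only on $v$ in $J^-(\supp f)$. For $M^+$, note that for $F=(c,u,k,h,0)$
\[
\cS(F;f)\,\cS(F)^{-1}=S[v]\,\psi_{v_1}(f)\,S[v]^*\qquad\text{with}\quad v=c\,(\phi+G^Ak)+u .
\]
By (S1) this depends only on $v$ in $J^+(\supp f)$, where adding $F^-$ to $F$ has no effect.

\emph{Step 2.} By (S2) and (M2), $\cS(F_0)$ is strongly continuous in $k$. Let $k'$ be a finite sum of point masses at times $\ge y^0$. If $k'$ is moved slightly to the future, then by \eqref{eq:fact} adding it to $F_0$ does not change $X(y,s)$. By continuity the same is true for $k'$ itself. Hence, for $y_1^0\ge\dots\ge y_j^0$,
\[
\cS\Big(F_0+\Big[k=\sum_ls_l\delta_{y_l}\Big]\Big)=\cS(F_0)\,X(y_1,s_1)\cdots X(y_j,s_j).
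\]
In particular, $s\mapsto X(y,s)$ is a unitary representation of $\R^2$, and $\int X(y,s)\,\nu(ds)=W(\chi_{F_0}(y))$. Inserting this into \eqref{eq:Sfull} gives the Dyson series of the bounded self-adjoint operators
\begin{equation}\label{eq:H}
H(t)=\int\lambda(t,\mathbf y)\,W\big(\chi_{F_0}(t,\mathbf y)\big)\,d^3y .
\end{equation}
This proves (a).

\emph{Step 3.} Formula \eqref{eq:Sfull} averages over $k$ with a complex measure $\Pi_\lambda$ on finite sums of point masses. The binomial formula gives $\Pi_{\lambda+\lambda'}=\Pi_\lambda*\Pi_{\lambda'}$. Also, $\Pi_\lambda$ is concentrated on sums whose points lie in $\{\lambda\neq0\}$. Averaging \eqref{eq:fact} therefore extends it, with or without $f$, to sources $F^\pm$ with arbitrary $\lambda$-entries.

Now write a general $F$ as $F_0+[\lambda1_{M^+}]+[\lambda1_{M^-}]$. We obtain
\[
\cS(F+F^++F^-)=A^+(F^+)\,A^-(F^-),
\]
with the unitaries $A^+(F^+)=\cS(F_0+[\lambda1_{M^+}]+F^+)$ and $A^-(F^-)=\cS_{F_0}([\lambda1_{M^-}]+F^-)$. An insertion $f$ in $M^\pm$ affects only the factor $A^\pm$. If $O$ is localized in $M^-$, then $O_{F+F^+}=A^-(0)^{-1}A^-(F';f)$, which does not depend on $F^+$. If $O$ is localized in $M^+$, then
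\[
O_{F+F^-}=A^-(F^-)^{-1}\,A^+(0)^{-1}A^+(F';f)\,A^-(F^-).
\]
Since $\cS_F(F^-)=A^-(0)^{-1}A^-(F^-)$, this gives \eqref{eq:adv}.
\end{proof}

The next lemma is the Tomonaga-Schwinger picture of the model. A set is \emph{acausal} if any two distinct points of it are space-like separated.

\begin{lemma}\label{lem:TS}
Let $F=F_0+[\lambda]$ with $F_0$ as above, and let $\Sigma$ be a closed acausal set. Put $\cT_\Sigma=\cS_{F_0}([\lambda1_{J^-(\Sigma)\setminus\Sigma}])$. Then $O_F=\cT_\Sigma^*\,O_{F_0}\,\cT_\Sigma$ for every $O$ localized in $\Sigma$.
\end{lemma}

\begin{proof}
By \eqref{eq:ret} we may restrict $\lambda$ to $J^-(\Sigma)$. The set $\Sigma$ has Lebesgue measure zero, so we may restrict $\lambda$ further to $M^-=J^-(\Sigma)\setminus\Sigma$. Acausality gives $J^-(M^-)=M^-$, and \eqref{eq:adv} applies.
\end{proof}

For $\Sigma=\{x^0=t\}$ we write $\cT(t)$. By \eqref{eq:Dyson} it is the propagator of \eqref{eq:H}. In the rest of this subsection and in Subsection~\ref{sec:inter}, the symbols $\cT(t)$, $H(t)$, and $X(y,s)$ refer to $F=I_c$ and $F_0=[c]$, and $v=c\phi_1$. Lemma~\ref{lem:TS} then gives
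\begin{equation}\label{eq:Heis}
\begin{gathered}
\psi_{I_c}(t,\eta)=\cT(t)^*\psi_v(t,\eta)\cT(t),\\
\chi_{I_c}(x)=\cT(x^0)^*\chi_{F_0}(x)\cT(x^0),\qquad\varphi_{I_c}(x)=\cT(x^0)^*\phi(x)\cT(x^0),
\end{gathered}
\end{equation}
where $e^{is\cdot\chi_{I_c}(x)}=\cS_{I_c}([k=s\delta_x])$ and $e^{-is\cdot\varphi_{I_c}(x)}=\cS_{I_c}([h=s\delta_x])$.

\begin{lemma}\label{lem:exch}
With $v'=v+s_1c\,\Delta(\cdot-y)$,
\[
X(y,s)^*\,\psi_v(t,\eta)\,X(y,s)=a\big(U_v(y^0)^*\,U_{v'}(y^0,t)\,\eta\big).
\]
In particular, $H(t)$ commutes with $\psi_v(t,\eta)$.
\end{lemma}

\begin{proof}
With $k=s\delta_y$ we have $X(y,s)=\tau(k)\,S[c\phi+c\Delta k]^{-1}S[c\phi+cGk]$. Let $v''=v+s_1c\,G(\cdot-y)$. By (M1) and (S1), the left side equals $a(\fs_{v''}^*\fs_{v'}U_{v'}(t)^*\eta)$. Now $v''=v'$ after time $y^0$, and $v''=v$ before it. Hence $\fs_{v''}^*\fs_{v'}=U_v(y^0)^*U_{v'}(y^0)$, which gives the formula. For $t=y^0$ its right side is $\psi_v(t,\eta)$.
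\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
\emph{Removal of the space-time cut-off.} Let $c$ and $c'$ equal one near a closed double cone $\overline D$. Since $J^+(\overline D)\cap J^-(\overline D)=\overline D$, a partition of unity gives $c'-c=c_++c_-$, with $c_\pm$ supported outside $J^\mp(\overline D)$. By \eqref{eq:ret} and \eqref{eq:adv},
\begin{equation}\label{eq:Z}
O_{I_{c'}}=Z^*O_{I_c}Z\qquad\text{for all $O$ localized in }D,\qquad Z=\cS_{I_c}(I_{c_-}).
\end{equation}
Choose double cones $D_1\subset D_2\subset\dots$ that exhaust $\M$, and functions $c_j$ equal to one near $\overline D_j$. Let $Z_j$ be the unitary in \eqref{eq:Z} for $D_j$, $c_j$, $c_{j+1}$, and put $Y_j=Z_1\cdots Z_{j-1}$. For $O$ localized in $D_j$, the operator $Y_jO_{I_{c_j}}Y_j^*$ does not change when $j$ is increased. We take it as the definition of $\bS(F')$ or $\bS(F';f)$. One more application of \eqref{eq:Z} gives \eqref{eq:local}. Here $Y$ is a finite product of operators $\cS(F)^{\pm1}$, and in particular it is even. It remains to check Definition~\ref{def:sol} and \eqref{eq:DFP}.

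\emph{i) Fields.} The statements on $\bpsi$, and the existence of $\bchi(x)$ and $\bphi(x)$, follow from \eqref{eq:Heis}. Let $\sD$ be the space of all $\Psi$ for which $x\mapsto\phi(x)\Psi$ is defined everywhere and of class $C^5$. It contains every $\Psi$ with $\|\phi\|_{C^r(K)}\Psi\in\sH$ for all compact $K$, so it is dense. By (M1) and \eqref{eq:W}, each $\cS(F)$ preserves the domains of the components of $\phi(x)$, and $[\phi(x),\cS(F)]$ is given by \eqref{eq:Sfull} with an additional factor $\Delta(k+\sum_l s_l\delta_{y_l})(x)$. This commutator is bounded and of class $C^5$ in norm. The same then holds for $\cS(F)^*$. Hence all $\cS(F)^{\pm1}$, and with them $Y$ and $\cT(t)$, preserve $\sD$.

Next, \eqref{eq:S0} gives
\begin{equation}\label{eq:hsource}
\cS(I_c+[h])=\Big(\int e^{-i\langle h,Gk\rangle}\,\cS(c,0,k,0,0)\,\Pi_c(dk)\Big)\,e^{-i\langle h,\phi\rangle}.
\end{equation}
Take $h=s\delta_x$ and differentiate at $s=0$ on the domain of $\phi(x)$. The first factor is differentiable in norm, and its derivative brings down $Gk(x)=\sum_ls_lG(x-y_l)$. We single out one of the points $y_l$ in \eqref{eq:Sfull} and use $\nabla W(\xi)=\int is\,e^{is\cdot\xi}\nu(ds)$. This yields the Yang-Feldman equation
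\begin{equation}\label{eq:YF}
\varphi_{I_c}(x)=\phi(x)-\int G(x-y)\,c(y)\,\nabla W\big(\chi_{I_c}(y)\big)\,dy .
\end{equation}
The integral is bounded and of class $C^5$ in norm. Since $Y^*\sD=\sD$, this proves i).

\emph{ii) Causality.} The factorization is \eqref{eq:ret} for $O=\cS_{\cdot}(F_3)$ and $M^-=J^-(K_3)$. Now let $O$ and $O'$ be localized in space-like separated compact sets. If $O'=\cS_\cdot(F')$, then both \eqref{eq:ret} and \eqref{eq:adv} apply to $O_{F+F'}$. Together they say that $O_F$ commutes with $\cS_F(F')$.

Suppose both operators are odd, $O_F=\cS_F(F'')\psi_{F+F''}(f)$ and $O'_F=\cS_F(F')\psi_{F+F'}(f')$. By the case just treated, the even factors commute with both factors of the other operator. By \eqref{eq:ret}, both backgrounds in the odd factors may be replaced by $\tilde F=F+F'+F''$. So we have to show that $\psi_{\tilde F}(f)$ anticommutes with $\psi_{\tilde F}(f')$ and its adjoint. After integration over the two times, it suffices to consider sharp-time test spinors. Then $\supp f\cup\supp f'$ is acausal, and Lemma~\ref{lem:TS} reduces the claim to the case $\lambda=0$. There it follows in each fibre from the finite propagation speed of the Dirac equation.

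\emph{iii) Covariance.} By (S2), (M3), and the invariance of $G$ and of Lebesgue measure,
\[
R(\Lambda)\,\cS(F;f)\,R(\Lambda)^*=\cS(\Lambda F;\Lambda f),
\]
and likewise without $f$. Let $Y$ belong to $(D,c)$ and $Y'$ to $(\Lambda D,\Lambda c)$ in \eqref{eq:local}. Then conjugation by $Y'R(\Lambda)Y^*$ acts on the generators of $\fA(D)$ as required. Sharp-time generators are strong limits of smooth ones, so these maps are compatible for different $D$. They define $\alpha_\Lambda$, and the group law holds because it holds on generators.

\emph{iv) Field equations.} By \eqref{eq:local} we may work with $I_c$, where $c=1$ near the supports of the test functions. Equation \eqref{eq:phi} follows from \eqref{eq:YF}, since $L\phi=0$ and $LG=\delta$. Equation \eqref{eq:chi} holds for each term of \eqref{eq:Sfull}, because $\Delta Lp=0$ and $GLp=p$. Equation \eqref{eq:KG} also holds term by term, because \eqref{eq:Sv} gives
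\[
S\big[V+(0,(\square+\mu^2)p_2)\big]=S[V]\,e^{i\langle p_2,V_2\rangle+\frac i2\langle p_2,(\square+\mu^2)p_2\rangle}.
\]

For \eqref{eq:Dirac}, insert \eqref{eq:Heis} into \eqref{eq:product} and carry out the $p$-integration at fixed $t$. In each fibre over $\cZ$ the field $\phi_1$ is an ordinary function, so the right side of \eqref{eq:Dirac} becomes
\[
\int\big\langle\psi_v\big(t,\beta(vf)(t)\big)^*\,\cT(t)\Psi',\ \cT(t)\Psi\big\rangle\,dt .
\]
The unbounded operator here is defined on $\sD$, since for $\Psi''\in\sD$
\[
\big\|\psi_v\big(t,\beta(vf)(t)\big)^*\Psi''\big\|^2\le\int|f(t,\bx)|^2\,\|\phi_1(t,\bx)\Psi''\|^2\,d^3x .
\]
Put $A(t)=\psi_v(t,if(t))$. We have $U_v(t)^*\beta\slashed D_v^+f=\partial_t\big(U_v(t)^*if\big)$. With the preceding bound, this shows that $A(t)^*$ is strongly differentiable on $\sD$. It also shows that the difference of the two sides of \eqref{eq:Dirac} is
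\[
\int\big\langle\dot A(t)^*\cT(t)\Psi',\ \cT(t)\Psi\big\rangle\,dt .
\]
By Lemma~\ref{lem:exch}, $A(t)$ commutes with $H(t)$. So the integrand, which is locally bounded, is the derivative of the compactly supported function $\langle A(t)^*\cT(t)\Psi',\cT(t)\Psi\rangle$. The integral therefore vanishes.

\emph{Multi-time equations.} Let $f_1,\dots,f_N$ have mutually space-like supports. Antisymmetry is part of ii). The spinors $(i\slashed\partial-m)f_j$ and $e^{ipx}f_j$ are supported in $\supp f_j$. So on both sides of the $j$-th equation the $j$-th field operator can be moved to the far left, at the cost of the same sign. The equation is then \eqref{eq:Dirac}, applied to the vector $\prod_{l\ne j}\bpsi(f_l)\Psi$.
\end{proof}

\subsection{Uniqueness of the evolution}\label{sec:uniq}

We use twisted duality for the anticommutation relations \cite{BJL} in the following form. Let $\mathfrak q\subset L^2(\R^3,\C^4)$ be a closed subspace. An even operator on $\sF_D$ that commutes with $a(\eta)$ and $a(\eta)^*$ for all $\eta\perp\mathfrak q$ lies in the von Neumann algebra generated by the $a(\eta)$ with $\eta\in\mathfrak q$.

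Fix $\varepsilon>0$ and let $N_\rho=\{|x^0|<\varepsilon/4,\ |\bx|<\rho\}$. Let $\mathfrak F_\rho$ be the von Neumann algebra generated by the operators $O_0$, with zero background, that are localized in $N_\rho$.

\begin{lemma}\label{lem:free}
For every compact $K$ there is $\rho$ such that $\mathfrak F_\rho$ contains $\cS(F)$ and $\cS(F;f)$ for all $F$ and $f$ localized in $K$.
\end{lemma}

\begin{proof}
Let $K'$ be a compact neighbourhood of $K$. Let $\vartheta(x^0)$ be a smooth function that rises from $0$ to $1$ inside $|x^0|<\varepsilon/8$. For smooth $k$ supported in $K'$, the function $k'=L(\vartheta\,\Delta k)$ is supported in $N_\rho$ if $\rho$ is large. Moreover, $k-k'=Lp$ with $p=(1-\vartheta)Gk+\vartheta G^Ak\in C_c^\infty$. Thus $\tau(k)=\tau(k')$ and $e^{i\langle k,\phi\rangle}=e^{i\langle k',\phi\rangle}$ belong to $\mathfrak F_\rho$. The same argument with $\square+\mu^2$ in place of $L$ applies to the Weyl operators of $\Phi_0$. By continuity, $\mathfrak F_\rho$ contains these operators for all arguments supported in $K$. It also contains all bounded Borel functions of the restriction of $\phi$ to the interior of $K'$.

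If $\rho$ is large and $v$ is supported in $K$, then $\fs_v$ fixes all $\eta$ that vanish on the ball $|\bx|\le\rho-1$. By (S1) and twisted duality, $S_D[v]$ lies in the algebra generated by the $a(\eta)=\psi_0(0,\eta)$ with $\eta$ supported in that ball. The same holds for $\psi_v(f)$. This algebra is contained in $\mathfrak F_\rho$. So $S[V]$ and $\psi_{V_1}(f)$ in \eqref{eq:S0} are measurable functions of $\phi|_{K}$ with values in a subalgebra of $\mathfrak F_\rho$ that acts on $\sF_D\otimes\sF_B$. Hence they belong to $\mathfrak F_\rho$, and so do \eqref{eq:S0} and \eqref{eq:Sfull}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:un}]
By covariance we may take $\mathcal N=\{|x^0|<\varepsilon\}$. Assume first that $K=\overline D$ lies in $\{x^0>\varepsilon\}$. Let $\vartheta(x^0)$ be smooth, equal to $1$ for $x^0\le-3\varepsilon/4$ and to $0$ for $x^0\ge-\varepsilon/2$. For a cut-off $c$ put $c_-=\vartheta c$ and $\cS_-=\cS(I_{c_-})$.

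\emph{Step 1.} We show that there is $\rho$, independent of $c$, such that
\[
\cS_-\,O_{I_c}\,\cS_-^*\in\mathfrak F_\rho\qquad\text{for all $O$ localized in }K.
\]
Choose $\zeta_1\in C_c^\infty$ equal to one near $J^-(K)\cap\{x^0\ge-\varepsilon\}$, and put $c_1=\zeta_1(c-c_-)$. By \eqref{eq:ret} we may replace $c$ by $c_-+c_1$. Then
\[
\cS_-O_{I_c}\cS_-^*=\big(\cS(I_{c_-}+I_{c_1})\,\cS(I_{c_-})^{-1}\big)^{-1}\,\big(\cS(I_{c_-}+I_{c_1}+F';f)\,\cS(I_{c_-})^{-1}\big),
\]
with $f$ omitted for even $O$. By \eqref{eq:adv}, the two brackets are unchanged when $c_-$ is altered outside $J^+(K\cup\supp\zeta_1)$. So we may replace $c_-$ by $\zeta_2c_-$, where $\zeta_2\in C_c^\infty$ equals one near $J^+(K\cup\supp\zeta_1)\cap\{x^0\le0\}$. All sources are now localized in a compact set that does not depend on $c$, and Lemma~\ref{lem:free} applies.

\emph{Step 2.} Let $D'=\{|x^0|<\varepsilon,\ |\bx|<\rho+2\varepsilon\}$. Choose $\zeta_3\in C_c^\infty(D')$ equal to one near $J^-(\overline{N_\rho})\cap\{x^0\ge-3\varepsilon/4\}$, and put $c_2=\zeta_3(c-c_-)$. Then $c-c_2-c_-\succ\overline{N_\rho}$ and $\overline{N_\rho}\succ c_-$. For $O'$ localized in $N_\rho$, equations \eqref{eq:ret} and \eqref{eq:adv} give
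\[
\cS_-^*\,O'_0\,\cS_-=O'_{I_c-I_{c_2}}=\cS_{I_c}(-I_{c_2})^{-1}\;\cS(I_c)^{-1}\cS(I_c-I_{c_2}+F';f).
\]
The right side is built from local operators with background $I_c$ that are localized in $D'$. So $\cS_-^*\mathfrak F_\rho\cS_-$ lies in the von Neumann algebra that these operators generate. Now take $c$ equal to one near a closed double cone containing $D$ and $D'$. Step~1 and \eqref{eq:local} give $\fA(D)\subset\fA(D')$.

\emph{Step 3.} If $\overline D$ lies in $\{x^0<-\varepsilon\}$, we use the operators $\cS(F)O_F\cS(F)^{-1}$ instead of $O_F$. They satisfy \eqref{eq:ret} and \eqref{eq:adv} with future and past interchanged and the order of all products reversed. Steps 1 and 2 then apply in mirrored form. For general $D$, we first pass to a bounded part of a slab that is earlier than both $D$ and $\mathcal N$, and from there to $\mathcal N$.
\end{proof}

\subsection{Interaction}\label{sec:inter}

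Terms of different order in \eqref{eq:Sfull} shift $\phi$ in different directions, so they cannot cancel. This allows us to use the lowest order at any coupling strength.

\begin{lemma}\label{lem:sep}
Let $k_\omega$ be a measurable family of finite sums of point masses over a finite measure space. Let $M_\omega$ be a bounded, strongly measurable family of operators that commute with all functions of $\phi$. If $\int\tau(k_\omega)M_\omega\,d\omega=0$, then the integral over $\{\omega:k_\omega\in B\}$ vanishes for every Borel set $B$ of such sums.
\end{lemma}

\begin{proof}
Conjugation with $e^{i\langle h,\phi\rangle}$ multiplies the integrand by $e^{i\langle h,\Delta k_\omega\rangle}$. Fix two vectors, and push the complex measure $\langle\Psi',\tau(k_\omega)M_\omega\Psi\rangle\,d\omega$ forward to $\mathcal X$ by $\omega\mapsto\Delta k_\omega$. The resulting measure has vanishing Fourier transform, so it is zero. The map $k\mapsto\Delta k$ is continuous on the $\sigma$-compact set of finite sums of point masses. It therefore suffices to show that it is injective there.

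Let $k=\sum_ls_l\delta_{y_l}$ with distinct $y_l$, and suppose $\Delta k=0$. Then $p=Gk=G^Ak$ has compact support and $k=Lp$. So $\sum_ls_le^{i\xi\cdot y_l}=0$ for all $\xi\in\C^4$ with $\xi^2=\kappa^2$. Choose a real null vector $\ell$ for which the numbers $\ell\cdot y_l$ are distinct, and a real vector $e$ with $e^2=-1$ and $e\cdot\ell=0$. Taking $\xi=i\kappa e+\sigma\ell$ for all $\sigma\in\R$ shows that every $s_l$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Adding a constant to $W$ multiplies $\cS(F)$ by a phase and does not affect the fields. So we may assume $\nu(\{0\})=0$. Take $c$ equal to one near a closed double cone containing $\{|x^0|\le1,\ |\bx|\le2\}$. Put $\cT(t,t')=\cT(t)\cT(t')^*$.

Fix $s$ with $s_1\ne0$, let $v'=v+s_1c\Delta$, and put $A(t)=U_v(0,t)-U_{v'}(0,t)$. By Lemma~\ref{lem:exch},
\begin{equation}\label{eq:A}
\psi_v(t,\eta)-X(0,s)^*\psi_v(t,\eta)X(0,s)=a\big(U_v(0)^*A(t)\eta\big).
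\end{equation}
For $|t|<1$, the vector $A(t)\eta$ depends only on the restriction of $\eta$ to the unit ball, and
\[
\frac d{dt}\big(A(t)U_v(t,0)\big)=-is_1\,U_{v'}(0,t)\,\beta\,\Delta(t,\cdot)\,U_v(t,0).
\]
Since $LG=\delta$, the continuous function $\Delta(t,\cdot)$ is non-zero for some $t\in(0,1)$ and for some $t\in(-1,0)$. At these times the derivative has infinite rank. Hence, in every fibre:
\begin{quote}
$(*)$ The ranges of $A(t)$ for $0<t<1$ span an infinite-dimensional space, and so do those for $-1<t<0$.
\end{quote}

(a) Suppose that all the anticommutators vanish. By continuity they also vanish for sharp-time test spinors. Let $-1<t'<0<t<1$, and let $\eta,\eta'$ be supported in the unit ball. Write $\psi=\psi_v(t,\eta)$ and $\psi'=\psi_v(t',\eta')$. By \eqref{eq:Heis},
\[
\big\{\cT(t,t')^*\,\psi\,\cT(t,t'),\ \psi'\big\}=0 .
\]
Expand both Dyson series and insert \eqref{eq:W}. This gives an integral as in Lemma~\ref{lem:sep}, in which a term of order $j$ has exactly $j$ point masses almost everywhere. The term of order one is
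\[
i\int_{t'<y^0<t}c(y)\,\big\{[X(y,s),\psi],\psi'\big\}\,dy\,\nu(ds).
\]
By Lemma~\ref{lem:sep} its integrand vanishes almost everywhere. By continuity it vanishes at $y=0$ for all $s\in\supp\nu$. Since $\partial_1W\not\equiv0$, we can choose such an $s$ with $s_1\ne0$.

Put $X=X(0,s)$. By Lemma~\ref{lem:exch}, the operators $\psi$, $\psi'$, $X^*\psi X$, and $X^*\psi'X$ anticommute with one another. Therefore
\[
0=X^*\big\{[X,\psi],\psi'\big\}=(\psi-X^*\psi X)(\psi'-X^*\psi'X).
\]
A product $a(\xi)a(\xi')$ vanishes only if $\xi$ and $\xi'$ are linearly dependent. By \eqref{eq:A} and separability, in almost every fibre $A(t)\eta$ and $A(t')\eta'$ are linearly dependent for all $t,t',\eta,\eta'$. This contradicts $(*)$.

(b) Suppose that all the commutators vanish. By \eqref{eq:KG}, every $\bpsi(f)$ then commutes with $\bS([h=(0,\sigma Lp)])$ for all real test functions $p$ and all $\sigma\in\R$. By \eqref{eq:hsource} and the computation that led to \eqref{eq:YF}, this operator is differentiable in norm at $\sigma=0$, with derivative $i\int p\,\partial_2W(\bchi)\,dx$. Hence $\partial_2W(\bchi(0))$ commutes with all $\bpsi(t,\eta)$. For $0<t<1$ and $\eta$ supported in the unit ball, \eqref{eq:Heis} turns this into
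\[
\Big[\int s_2\,X(0,s)\,\nu(ds),\ \cT(t,0)^*\,\psi_v(t,\eta)\,\cT(t,0)\Big]=0 .
\]
We expand again and apply Lemma~\ref{lem:sep} to the terms with a single point mass. This gives $s_2[X(0,s),\psi_v(t,\eta)]=0$ for all $s\in\supp\nu$. Since $\partial_1\partial_2W\ne0$, there is such an $s$ with $s_1s_2\neq0$. Then \eqref{eq:A} gives $A(t)=0$ for $0<t<1$ in almost every fibre, which again contradicts $(*)$.
\end{proof}

\end{document}
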